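\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\MP}{\mathcal P}
\newcommand{\MK}{\mathcal K}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ro}[1]{\R^{#1}\setminus\{o\}}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf $\SL(n)$ covariant function-valued valuations\\ without regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All $\SL(n)$ covariant function-valued valuations on polytopes are classified for every $n\ge2$. No regularity is required of the valuation or of its values. For $n\ge3$ we deduce formulas for the valuations with continuous values and for the continuous valuations. The latter class is strictly larger than previously stated. The continuous valuations in the plane are characterized as limits of boundary integrals. The classification without regularity extends to functions of several vector variables.
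\end{abstract}

\section{Introduction}

Let $\MK^n$, $\MP^n$ and $\MP_o^n$ denote the convex bodies, the convex polytopes, and the convex polytopes containing the origin $o$ in $\R^n$. Lower-dimensional sets are allowed. A map $Z$ from one of these classes into an abelian group is a \emph{valuation} if
\[
ZK+ZL=Z(K\cup L)+Z(K\cap L)
\]
as soon as all four sets belong to the class. We consider valuations with values in the group $F(\ro n)$ of all real functions on $\ro n$ that are \emph{$\SL(n)$ covariant}: $Z(\phi K)(x)=ZK(\phi^tx)$ for $\phi\in\SL(n)$. Such a valuation is \emph{continuous} if each map $K\mapsto ZK(x)$ is continuous in the Hausdorff metric. It is \emph{simple} if $ZK=0$ for $\dim K<n$.

Li \cite{Li} studied these valuations as a common framework for the Laplace transform and for $L_p$ moment, difference and intersection bodies. His $\SL(n)$ classifications concern $n\ge3$. They assume either that $Z$ is continuous, or that its values are continuous and that a growth condition and a regularity condition hold. Without such assumptions on $Z$, classifications are known for real values (Ludwig and Reitzner \cite{LR}), for symmetric tensors (Zeng and Cheng \cite{ZC}), and for contravariant valuations with continuous values (Tang, Li and Leng \cite{TLL}). Our aim is to remove from Li's main theorem both the continuity and the restriction on the dimension.

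Let $h_K$ be the support function of $K$. For an arbitrary $\zeta:\R\to\R$, put
\[
B_\zeta K(x)=\zeta(h_K(x))+\zeta(-h_{-K}(x)),\qquad
E_\zeta P(x)=\sum_{F\ni o}(-1)^{\dim F}B_\zeta F(x),
\]
where $F$ runs over the faces of $P\in\MP_o^n$ that contain $o$, including $P$. The \emph{section function} is
\[
A_{K,x}(t)=|x|^{-1}V_{n-1}(\{y\in K:x\cdot y=t\}).
\]
For a polytope it is piecewise polynomial. So only finitely many of the jumps
\[
J^r_{P,x}(t)=A^{(r)}_{P,x}(t-)-A^{(r)}_{P,x}(t+)
\]
are nonzero. A function $\xi:\R\to\R$ is \emph{additive} if $\xi(s+s')=\xi(s)+\xi(s')$.

\begin{thm}\label{t:main}
Let $n\ge3$. A map $Z:\MP_o^n\to F(\ro n)$ is an $\SL(n)$ covariant valuation if and only if there are functions $\zeta_1,\zeta_2:\R\to\R$ and additive functions $\xi$ and $\xi_{r,t}$ such that
\[
ZP(x)=B_{\zeta_1}P(x)+E_{\zeta_2}P(x)+\xi\big(A_{P,x}(0)\big)
+\sum_{r=0}^{n-1}\sum_{t\ne0}\xi_{r,t}\big(J^r_{P,x}(t)\big)
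\]
for all $P$ and $x$. All these functions are uniquely determined by $Z$.
\end{thm}

The term $A_{P,x}(0)$ is the radial function of the intersection body; see Ludwig \cite{Lud}. To describe the continuous valuations, let $dA_{K,x}$ be the distributional derivative of $A_{K,x}$, which is a finite signed measure. Put
\begin{equation}\label{e:R}
R_\eta K(x)=-\int_\R\eta\,dA_{K,x},\qquad \eta\in C(\R).
\end{equation}

\begin{thm}\label{t:cont}
Let $n\ge3$. A map $Z:\MP_o^n\to F(\ro n)$ is a continuous $\SL(n)$ covariant valuation if and only if $Z=B_\zeta+R_\eta$ with $\zeta,\eta\in C(\R)$.
\end{thm}

This corrects \cite[Theorem 1]{Li}. There the second term is $\int A_{P,x}\,d\mu$ with an atomless signed Radon measure $\mu$, which covers only those $\eta$ that have locally bounded variation. For a counterexample, take $\eta(t)=t\sin(1/t)$, $\eta(0)=0$. By Lemma~\ref{l:R}, $R_\eta$ is a continuous, simple, covariant valuation. A representation as in \cite{Li} would therefore have $\zeta=0$ and
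\[
\mu([0,t])=R_\eta\big([0,1]^{n-1}\times[0,t]\big)(e_n)=t\sin(1/t),\qquad t>0,
\]
which is impossible. The gap is in the proof of \cite[Lemma 16]{Li}, where a function known only to be continuous is taken to have bounded variation.

More valuations appear if only the values $ZP$ are required to be continuous. Let $\mathcal D$ be the set of functions $\eta:\R\to\R$ that vanish at $0$, are continuous off $0$, and are derivatives of everywhere differentiable functions. An example is the derivative of $t^2\sin(1/t)$. For $\eta\in\mathcal D$, define $\eta_0=\eta$, $\eta_r'=\eta_{r-1}$, $\eta_r(0)=0$, and
\begin{equation}\label{e:R2}
R_\eta P(x)=\sum_{r=0}^{n-1}\sum_{t\neq0}(-1)^r\eta_r(t)J^r_{P,x}(t).
\end{equation}
For continuous $\eta$, this agrees with \eqref{e:R} by integration by parts. The following is the covariant counterpart of the main result of \cite{TLL}.

\begin{thm}\label{t:values}
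Let $n\ge3$. A map $Z:\MP_o^n\to C(\ro n)$ is an $\SL(n)$ covariant valuation if and only if there are $\zeta_1,\zeta_2\in C(\R)$, $\eta\in\mathcal D$ and an additive function $\alpha$ such that, for all $P$,
\[
ZP=B_{\zeta_1}P+E_{\zeta_2}P+R_\eta P+\alpha(V_n(P)).
\]
\end{thm}

The planar results are stated in \S\ref{s:plane}. After the preliminaries in \S\ref{s:pre}, the ``if'' parts are proved in \S\ref{s:if}. The main tool is the dissection theorem of \S\ref{s:dis}, from which the ``only if'' parts are derived in \S\ref{s:proofs}. We pass to $\MP^n$ and $\MK^n$ in \S\ref{s:all}, and to several variables in \S\ref{s:further}.

\section{Valuations in the plane}\label{s:plane}

In the plane an arbitrary function of two variables enters. For $x=(x_1,x_2)\ne o$, let $\bar x=(x_2,-x_1)$. For $P\in\MP_o^2$, write $P\cap\R\bar x=[a_-\bar x,a_+\bar x]$, and let $\mathcal E(P)$ be the set of edges of $P$ that do not contain $o$.

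Let $f:\R^2\to\R$ and additive functions $\xi_t$, $t\ne0$, be given. For a segment $E$ with $o\notin\aff E$, put
\[
\omega(E,x)=\begin{cases}
f(a,h_E(x))-f(a,-h_{-E}(x)),&\text{if } a\bar x\in\aff E,\\
\xi_t(V_1(E)/|x|),&\text{if } x\cdot y=t\text{ for all }y\in E.
\end{cases}
\]
Exactly one of the two cases occurs, with a unique $a\neq0$ or $t\neq0$.

\begin{thm}\label{t:plane}
A map $Z:\MP_o^2\to F(\ro2)$ is an $\SL(2)$ covariant valuation if and only if there are $\zeta,\gamma:\R\to\R$ with $\gamma(0)=0$, a function $f:\R^2\to\R$ vanishing on both axes, and additive functions $\xi_t$ such that
\[
ZP(x)=B_\zeta P(x)+\gamma(a_-)+\gamma(a_+)+\sum_{E\in\mathcal E(P)}\omega(E,x)
\]
for all $P$ and $x$. All these functions are uniquely determined by $Z$.
\end{thm}

Let $\mathcal G$ be the set of continuous functions $g(t,h,b)$ on $\R^3$ that are positively $1$-homogeneous in $(h,b)$ and vanish for $h\le0$. With $\nu_E$ the outer unit normal of $E$, put
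\[
I_gP(x)=\sum_{E\in\mathcal E(P)}\int_Eg(x\cdot y,\ \nu_E\cdot y,\ \nu_E\cdot\bar x)\,d\mathcal H^1(y).
\]

\begin{thm}\label{t:planecont}
A map $Z:\MP_o^2\to F(\ro2)$ is a continuous $\SL(2)$ covariant valuation if and only if there are $\zeta\in C(\R)$ and $g_i\in\mathcal G$ such that, for each $x$,
\[
ZP(x)=B_\zeta P(x)+\lim_{i\to\infty}I_{g_i}P(x)
\]
uniformly on compact subsets of $\MP_o^2$.
\end{thm}

Unlike Theorem~\ref{t:cont}, this describes the continuous valuations as a closure and not by a closed formula. The valuation $I_g$ has the form in Theorem~\ref{t:plane} with $\zeta=\gamma=0$ and
\begin{equation}\label{e:fg}
f(a,t)=\int_0^tg(\tau,|a|,\sgn a)\,d\tau,\qquad \xi_t(s)=s\,g(t,|t|,0).
\end{equation}
For $R_\eta$ with $\eta(0)=0$ one finds $f(a,t)=|a/t|\int_0^t\eta$. Hence $g=\min\{\max\{h,0\},|b|\}$ shows that Theorem~\ref{t:cont} fails for $n=2$. Likewise, $\eta(t)=|t|^{1/2}$ shows that the limit in Theorem~\ref{t:planecont} cannot be omitted.

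\section{Preliminaries and Notation}\label{s:pre}

Our general reference is \cite{Sch}. Square brackets denote convex hulls, and $T^r=[o,e_1,\dots,e_r]$. Let $\Pi^n$ be the group generated by the indicator functions $\one_P$, $P\in\MP^n$. Every valuation on $\MP^n$ with values in an abelian group is induced by a homomorphism on $\Pi^n$ \cite[Theorems 6.2.1 and 6.2.3]{Sch}.

For a polytope $P$, the function $A_{P,x}$ is continuous on $[-h_{-P}(x),h_P(x)]$ and zero elsewhere. Between consecutive values of $x\cdot v$, where $v$ is a vertex, it is a polynomial of degree less than $n$. If $P$ is an $n$-simplex and these values are distinct, it is a B-spline of class $C^{n-2}$ \cite{CS}. For $\phi\in\mathrm{GL}(n)$ and $s>0$,
\begin{equation}\label{e:scale}
A_{\phi K,x}=|\det\phi|\,A_{K,\phi^tx},\qquad\text{in particular}\qquad A_{s^{1/n}K,\,s^{-1/n}x}=sA_{K,x}.
\end{equation}

Let $\pi:\R^n\to\R^m$, $1\le m<n$, be the projection onto the last $m$ coordinates. Put
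\[
U=\ker\pi,\qquad k=n-m,\qquad G=\{\phi\in\SL(n):\pi\phi=\pi\}.
\]
We take $m=1$ except in \S\ref{s:dis} and \S\ref{s:further}. Since $\SL(n)$ is transitive on $\ro n$, the formula $z(P)=ZP(e_n)$ then gives a bijection between covariant valuations $Z$ and $G$-invariant real valuations $z$.

Call a simplex \emph{free} if its vertices are linearly independent. Let $\Sigma\subset\Pi^n$ be generated by the indicator functions of free simplices. By triangulation, $\Sigma$ contains $\one_F$ and $\one_{\relint F}$ for each polytope $F$ with $o\notin\aff F$. For $P\in\MP^n$, define
\[
\partial^\pm P(y)=\one_P(y)-\lim_{\epsilon\downarrow0}\one_P((1\pm\epsilon)y).
\]
This is the sum of $\one_{\relint F}$ over the faces $F$ that have an outer normal $u$ with $\pm h_P(u)>0$. Thus $\partial^\pm$ are valuations with values in $\Sigma$, and they commute with $\SL(n)$. If $o\in P$, then $\partial^-P=0$. If $o\notin\aff F$, then $\partial^\pm F=\partial^+[F,o]=\one_F$.

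\begin{lem}\label{l:radial}
Every real valuation on $\MP^n$ can be written uniquely as
\[
z(P)=c\one_P(o)+\Phi_+(\partial^+P)+\Phi_-(\partial^-P)
\]
with $c\in\R$ and homomorphisms $\Phi_\pm:\Sigma\to\R$. Every real valuation on $\MP_o^n$ can be written uniquely as $c+\Phi(\partial^+P)$. For any $m$, the valuation is $G$-invariant if and only if the homomorphisms are.
\end{lem}

\begin{proof}
For $f\in\Sigma$, put $Cf(y)=\sum_{\lambda\ge1}f(\lambda y)$. Then $C\one_S=\one_{[S,o]}-\one_{\{o\}}$ for free $S$. Checking on each ray from $o$, we get
\[
\one_P=\one_P(o)\one_{\{o\}}+C\partial^+P+(\partial^-P-C\partial^-P).
\]
Now apply the homomorphism that induces $z$. A valuation on $\MP_o^n$ extends to $\MP^n$ by $P\mapsto z([P,o])$, because $[\,\cdot\,,o]$ preserves $P\cup Q$ and $P\cap Q$ when $P\cup Q$ is convex. Uniqueness follows by evaluating at $\{o\}$, $[S,o]$ and $S$, and it implies the last statement.
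\end{proof}

We also use the presentation of the Orlik--Terao algebra by Proudfoot and Speyer \cite[Theorem 4]{PS}. It is stated there over $\mathbb C$, and the real case follows by taking real parts.

\medskip\noindent\textbf{(OT)} \emph{Let $\ell_1,\dots,\ell_q$ be nonzero real linear forms. The ideal of polynomials in $X_1,\dots,X_q$ that vanish under $X_i\mapsto1/\ell_i$ is generated by the polynomials $\sum_{i\in I}c_i\prod_{j\in I\setminus\{i\}}X_j$, where $\sum_{i\in I}c_i\ell_i=0$ is a minimal linear dependence.}

\section{Properties of the classified valuations}\label{s:if}

For all $\zeta$, the maps $B_\zeta$ and $E_\zeta$ are covariant valuations \cite[\S4]{Li}. Their values are continuous if $\zeta$ is, and $B_\zeta$ is then a continuous valuation. The map $K\mapsto A_{K,x}$ is a valuation satisfying \eqref{e:scale}. This proves the ``if'' part of Theorem~\ref{t:main}. It also shows that \eqref{e:R} and \eqref{e:R2} define simple covariant valuations. The next lemma completes the ``if'' parts of Theorems~\ref{t:cont} and~\ref{t:values}.

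\begin{lem}\label{l:R}
\textup{(a)} If $\eta\in C(\R)$, then $(K,x)\mapsto R_\eta K(x)$ is continuous on $\MK^n\times(\ro n)$.

\textup{(b)} If $n\ge3$, $\eta\in\mathcal D$ and $P\in\MP_o^n$, then $R_\eta P\in C(\ro n)$.
\end{lem}

\begin{proof}
(a) For $\eta\in C^1(\R)$ we have $R_\eta K(x)=\int_K\eta'(x\cdot y)\,dy$, which is continuous. By the Brunn--Minkowski theorem, $A_{K,x}$ is unimodal, so $dA_{K,x}$ has total variation at most $2\max A_{K,x}$. This number and the support of $A_{K,x}$ are locally bounded in $(K,x)$. So if smooth functions converge locally uniformly to $\eta$, the corresponding valuations converge to $R_\eta$ locally uniformly in $(K,x)$.

(b) By triangulation and \eqref{e:scale}, we may take $P=T^n$. Put $\theta(t)=\eta_{n-1}(t)/t$ and $\theta(0)=0$. As $t\to0$, we have $\eta_r(t)=o(t^r)$ for $r\ge1$. Hence $\theta^{(i)}(t)=o(t^{n-2-i})$ for $i\le n-2$, and $\theta\in C^{n-2}(\R)\cap C^{n-1}(\R\setminus\{0\})$.

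Given $x\ne o$, choose a smooth $\psi$ that vanishes near $0$ and agrees with $\eta_{n-1}$ up to order $n-1$ at the nonzero coordinates of $x$. By \eqref{e:R2} and the Hermite--Genocchi formula for divided differences,
\[
R_\eta T^n(x)=R_{\psi^{(n-1)}}T^n(x)=\int_{T^n}\psi^{(n)}(x\cdot y)\,dy=\psi[0,x_1,\dots,x_n]=\theta[x_1,\dots,x_n].
\]
The last step uses that at most $n-1$ coordinates vanish. Near a point $(t,\dots,t)$ with $t\ne0$, the right side is continuous because $\theta$ is $C^{n-1}$ near $t$. Near a point with $x_i\ne x_j$, it is a difference of two divided differences of order $n-2$, divided by $x_i-x_j$. So it is continuous there too.
\end{proof}

Now let $n=2$. Since $\overline{\phi^tx}=\phi^{-1}\bar x$, the terms in Theorem~\ref{t:plane} are covariant. The $\gamma$-term is a valuation of the interval $P\cap\R\bar x$. On each line missing $o$, $\omega(\cdot,x)$ is a valuation on segments, taken to be zero on points. Restricting an element of $\Sigma$ to these lines and summing gives a homomorphism on $\Sigma$. Its value at $\partial^+P$ is the edge sum, which is therefore a valuation.

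Finally, $I_gP(x)$ is the integral of a continuous function against the support measure $\Theta_1(P,\cdot)$. This measure is weakly continuous in $P$ \cite[Theorem 4.2.1]{Sch}. Uniform convergence on compact sets preserves continuity, so the ``if'' parts of Theorems~\ref{t:plane} and~\ref{t:planecont} follow.

\section{Dissections and a uniqueness theorem}\label{s:dis}

In this section $1\le m<n$. Put $A_K(w)=V_k(K\cap\pi^{-1}w)$ for $w\in\R^m$. The valuations $P\mapsto\one_{\pi P}$ and $P\mapsto A_{[P,o]}$ induce $G$-invariant homomorphisms
\[
\pi_*:\Sigma\to\Pi^m,\qquad\sigma:\Sigma\to F(\R^m).
\]
If $o\in P$, then $C\partial^+P=\one_P-\one_{\{o\}}$, and so $\sigma(\partial^+P)=A_P$.

If $k=1$, then $G$ fixes $U$ pointwise and there are more invariants. For $p\in U\setminus\{o\}$, put
\[
f^p(y)=\lim_{\epsilon\downarrow0}f(y+\epsilon(p-y)),\qquad\pi_*^pf=\pi_*(f^p).
\]
For a free simplex $S$, the function $(\one_S)^p$ is zero unless $p\in\aff S$, which holds for at most one $p$. In that case it is the indicator function of a union of relatively open faces of $S$, including $\relint S$.

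\begin{thm}\label{t:core}
Let $N\subset\Sigma$ be generated by the differences $\one_{\phi S}-\one_S$ with $S$ free and $\phi\in G$. Then $N$ is the common kernel of $\pi_*$, $\sigma$ and, if $k=1$, all $\pi^p_*$. Consequently, the $G$-invariant homomorphisms $\Sigma\to\R$ are exactly the maps
\[
\Psi\circ\pi_*+\Lambda\circ\sigma+\sum_{p}\Psi_p\circ\pi^p_*,
\]
where $\Psi,\Psi_p:\Pi^m\to\R$ and $\Lambda:F(\R^m)\to\R$ are homomorphisms. The last sum occurs only for $k=1$.
\end{thm}

Cutting a simplex along an edge to obtain Cauchy's equation is the method of \cite{LR,Li}. In Step 3 below we combine it with the Fantappi\`e transform (compare \cite{GPSS}) and with the geometric form of knot insertion for simplex splines (compare \cite{Mic}).

\begin{proof}
The second statement follows from the first, since a homomorphism into the divisible group $\R$ extends from any subgroup. Clearly $N$ lies in the common kernel.

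Let $\Sigma_d$ be generated by the free simplices with at most $d$ vertices, so that $\Sigma_0=0$. Write $\equiv$ for congruence modulo $N+\Sigma_{d-1}$. By descending induction on $d$, it suffices to show that $f\equiv0$ whenever
\[
f=\sum_in_i\one_{S_i}+f'
\]
lies in the common kernel. Here $n_i\in\mathbb Z$, each $S_i$ is free with $d$ vertices, and $f'\in\Sigma_{d-1}$. A partial sum that is $\equiv0$ can be deleted without leaving the kernel, at the cost of changing $f'$.

Call a free simplex $S$ \emph{thick} if $U\subset\lin S$, and \emph{thin} otherwise. Call it \emph{vertical} if $\pi$ is not injective on $S$. For $k\ge2$, thick simplices are vertical.

\emph{Orbits.} Let $S=[v_1,\dots,v_d]$ and $S'=[v_1',\dots,v_d']$ be free with $\pi v_j=\pi v'_j$ for all $j$. Let $L=\lin S$, and let $\phi_0$ be the linear map $v_j\mapsto v_j'$ on $L$. If $S$ is thin, then $L\cap U\neq U$, so $\phi_0|_{L\cap U}$ extends to an element of $\SL(U)$. This extends $\phi_0$ to $L+U$. Taking the identity on a complement, we obtain an element of $G$ that maps $S$ to $S'$. If $S$ is thick, then $\phi_0$ is an automorphism of $L$, and it extends to an element of $G$ provided $\det\phi_0=1$.

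\emph{Step 1: non-vertical simplices.} Give all thin ones a common label. Label a thick one, which requires $k=1$, by the unique point $p\in U\cap\aff S$. Two such simplices with the same label and the same image under $\pi$ are $G$-equivalent. Indeed, in the thick case $\phi_0$ fixes $p$, so $\det\phi_0=1$.

Call a set \emph{small} if it lies in finitely many affine subspaces of dimension $d-2$; for $d=1$ this means that it is empty. The vertical $S_i$ and the simplices in $f'$ have small images. So the equations $\pi^p_*f=0$ and $\pi_*f=0$ show that, for each label, the sum of the corresponding $n_i\one_{\pi S_i}$ vanishes off a small set. Dissect these $\pi S_i$ into $(d-1)$-simplices, any two of which coincide or have small intersection, and lift the pieces to the $S_i$. The lifts of one piece are $G$-equivalent, and their coefficients add up to zero. Hence the non-vertical simplices can be deleted.

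\emph{Step 2: thin vertical simplices.} Let $S=[v_1,\dots,v_d]$ be vertical. The points $\pi v_i$ are affinely dependent. So there are disjoint index sets $I,J$ and convex combinations with positive coefficients
\[
v=\sum_{i\in I}\lambda_iv_i,\qquad v'=\sum_{j\in J}\lambda_jv_j,\qquad\text{such that }\pi v=\pi v'.
\]
For $i\in I$ and $j\in J$, let $S^{ij}$ arise from $S$ by replacing $v_i$ with $v$ and $v_j$ with $v'$. These simplices dissect $S$, so
\begin{equation}\label{e:radon}
\one_S\equiv\sum_{i\in I,\,j\in J}\one_{S^{ij}}.
\end{equation}
If $S$ is thin, bisecting $[v,v']$ cuts $S^{ij}$ into two simplices that are $G$-equivalent to $S^{ij}$. Then $\one_{S^{ij}}\equiv2\cdot\one_{S^{ij}}$, and hence $\one_S\equiv0$.

\emph{Step 3: thick vertical simplices.} We may now assume that all $S_i$ are of this kind. Fix a $d$-dimensional subspace $L\supset U$, put $W=\pi L$, and take determinants in an orthonormal basis of $L$. The function $\sigma\one_S$ is zero for thin $S$. For thick $S$, it is supported in the subspace $\pi(\lin S)$, whose preimage is $\lin S$. Thus $\sigma f=0$ gives
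\begin{equation}\label{e:onW}
\sum_{\lin S_i=L}n_iA_{[S_i,o]}=0\quad\text{almost everywhere on }W.
\end{equation}
(For $W=\{0\}$, this means at $0$.) We show that the corresponding part of $f$ is $\equiv0$.

Call $w=(w_1,\dots,w_d)\in W^d$ \emph{admissible} if its entries are affinely dependent and span $W$ linearly. For such $w$ and each $s\ne0$, there is a basis $v_1,\dots,v_d$ of $L$ with $\pi v_j=w_j$ and determinant $s$. To see this, keep $d-k$ entries that form a basis of $W$, and add a suitable basis of $U$ to the other $k$ entries. The class of $\one_{[v_1,\dots,v_d]}$ in $\Sigma/(N+\Sigma_{d-1})$ depends only on $s$ and $w$. Denote it by $\langle s;w\rangle$.

Suppose that two entries of $w$ coincide. Exchanging the two vertices shows that $\langle s;w\rangle$ is even in $s$. Dividing the edge between them shows that it is additive in $s>0$. For general admissible $w$, \eqref{e:radon} reads
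\[
\langle s;w\rangle=\sum_{i,j}\langle\lambda_i\lambda_js;w^{ij}\rangle,
\]
where each $w^{ij}$ has a repeated entry and is independent of $s$. So both properties hold for all admissible $w$, and evenness implies that $\langle s;w\rangle$ is symmetric in $w$.

Take a variable $X_y$ for each $y\in W$. By the above, there is an additive map $\Gamma$ on the real homogeneous polynomials of degree $d$ such that, for $s>0$,
\[
\Gamma(sX_{w_1}\cdots X_{w_d})=\begin{cases}\langle s;w\rangle,&w\text{ admissible},\\0,&\text{otherwise.}\end{cases}
\]
The class that we want to vanish is $\Gamma(Q)$, where
\[
Q=\sum_{\lin S_i=L}n_is_iX_{w_{i1}}\cdots X_{w_{id}}.
\]
Here $s_i$ is the absolute determinant of the vertices of $S_i$, and the $w_{ij}$ are their projections. For small $b\in W$, power series expansion and Dirichlet's integral give
\[
\int_W\frac{A_{[S_i,o]}(y)\,dy}{(1-b\cdot y)^{d+1}}=\int_{[S_i,o]}\frac{dy}{(1-b\cdot\pi y)^{d+1}}=\frac{s_i}{d!}\prod_{j=1}^d\frac1{1-b\cdot w_{ij}}.
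\]
By \eqref{e:onW} and homogeneity, $Q$ vanishes under $X_y\mapsto1/\ell_y$, where $\ell_y(b_0,b)=b_0-b\cdot y$. By (OT), $Q$ is a finite sum of polynomials
\begin{equation}\label{e:circuit}
\sum_{i=0}^dc_i\prod_{j\ne i}X_{w_j},\qquad\text{where}\quad\sum_ic_i=0,\quad\sum_ic_iw_i=0,\quad c_0\ne0.
\end{equation}
Repeated points and zero coefficients are allowed here.

It remains to show that $\Gamma$ annihilates \eqref{e:circuit}. Let $w^{(i)}$ be $(w_0,\dots,w_d)$ with $w_i$ omitted. The $w^{(i)}$ with $c_i\ne0$ have the same affine hull, so either all of them are admissible or none is. We may assume that all are. Lift $w^{(0)}$ to a basis $v_1,\dots,v_d$ with determinant $c_0$, and put $v_0=-c_0^{-1}\sum_{i\ge1}c_iv_i$. Then $\pi v_0=w_0$ and $v_0\in\aff\{v_1,\dots,v_d\}$. The simplex $S^{(i)}=[v_j:j\ne i]$ has absolute determinant $|c_i|$.

The $S^{(i)}$ with $c_i>0$ dissect $[v_0,\dots,v_d]$, and so do those with $c_i<0$. This is seen by subtracting from a convex combination of the $v_i$ the largest possible multiple of $\pm\sum c_iv_i=o$. Therefore
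\[
\sum_{c_i>0}\langle c_i;w^{(i)}\rangle=\sum_{c_i<0}\langle-c_i;w^{(i)}\rangle,
\]
as required.
\end{proof}

\section{Proofs of Theorems \ref{t:main}--\ref{t:planecont}}\label{s:proofs}

Only the ``only if'' parts and uniqueness remain. We record two computations. Let $v,v'$ be linearly independent, $t=x\cdot v$ and $t'=x\cdot v'$. Then
\begin{equation}\label{e:table}
(B_{\zeta_1}+E_{\zeta_2})P(x)=\begin{cases}
2\zeta_1(0)+2\zeta_2(0),&P=\{o\},\\
\zeta_1(t)+\zeta_1(0)+\zeta_2(0)-\zeta_2(t),&P=[o,v],\\
\zeta_1(t)+\zeta_1(t'),&P=[o,v,v'],\ tt'\le0.
\end{cases}
\end{equation}
Next, let $Q_r=T^r\times[0,1]^{n-r}$. For $0\le r<n$, $t\ne0$ and $\tau$ between $0$ and $t$,
\begin{equation}\label{e:prism}
A_{Q_{r+1},te_1}(\tau)=\frac{(1-\tau/t)^r}{r!\,|t|},\qquad J^r_{Q_{r+1},te_1}(t)=(-1)^rt^{-r-1}.
\end{equation}
All other jumps of this function away from $0$ vanish.

\begin{proof}[Proof of Theorem \ref{t:main}]
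Consider the test polytopes
\[
\{o\},\qquad[o,e_1],\qquad[o,te_n],\qquad[o,e_1,te_n]\qquad(t\ne0).
\]
Since $n\ge3$, they have $A_{P,e_n}=0$. By \eqref{e:table}, there are unique $\zeta_1,\zeta_2$ for which $B_{\zeta_1}+E_{\zeta_2}$ agrees with $Z$ on them at $x=e_n$. Subtract this valuation. By Lemma~\ref{l:radial} and Theorem~\ref{t:core},
\[
ZP(e_n)=c+\Psi(\pi_*\partial^+P)+\Lambda(A_{P,e_n}).
\]
On the test polytopes, $\pi_*\partial^+P$ equals $0$, $\one_{\{0\}}$, $\one_{\{t\}}$ and $\one_{[0,t]}$. These functions generate $\Pi^1$. Thus $c=0$ and $\Psi=0$, and covariance gives $ZP(x)=\Lambda(A_{P,x})$.

Let $\mathcal A$ be the group generated by the $A_{P,x}$ with $P\in\MP_o^n$. Map $A\in\mathcal A$ to its value at $0$ and its jumps at all $t\ne0$. This is a homomorphism
\[
\mathcal A\to\R\oplus\bigoplus_{0\le r<n,\ t\ne0}\R.
\]
It is injective, because $A$ is piecewise polynomial of degree less than $n$, has compact support, and satisfies $A(t)=\lim_{\lambda\uparrow1}A(\lambda t)$. It is surjective by \eqref{e:scale} and \eqref{e:prism}, together with the polytopes in $x^\perp$. So $\Lambda|_{\mathcal A}$ corresponds to a unique family $\xi,\xi_{r,t}$.
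\end{proof}

\begin{proof}[Proof of Theorem \ref{t:values}]
Write $Z$ as in Theorem~\ref{t:main}.

\emph{Step 1: reduction to simple valuations.} Apply \eqref{e:table} to $T^2$ with $x=te_1-e_2$ for $t\ge0$, and with $x=te_1+e_2$ for $t\le0$. This shows that $\zeta_1$ is continuous. Using $T^1$ and $x=te_1+e_2$, we see that $\zeta_2$ is continuous too. Subtract $B_{\zeta_1}+E_{\zeta_2}$. For $P\subset e_n^\perp$, the continuous function $ZP$ now vanishes off $\R e_n$, so $\xi=0$. Hence $ZP(x)=\Lambda(A_{P,x})$, where $\Lambda$ depends only on the jumps. By \eqref{e:scale}, $\Lambda(sA_{P,x})$ is continuous in $x$ for each $s>0$.

\emph{Step 2: linearity.} Let $a<c$, $0<\lambda<1$ and $b=(1-\lambda)a+\lambda c$. For $r\ge2$, dividing the edge $[e_1,e_2]$ of $T^r$ gives, almost everywhere,
\begin{equation}\label{e:knot}
A_{Q_r,ae_1+ce_2}=\lambda A_{Q_r,ae_1+be_2}+(1-\lambda)A_{Q_r,be_1+ce_2}.
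\end{equation}
The function $q_s(a,b)=\Lambda(sA_{T^n,ae_1+be_2})$ is additive in $s$ and continuous on $\{a<b\}$. By \eqref{e:knot},
\begin{equation}\label{e:q1}
q_s(a,c)=q_{\lambda s}(a,b)+q_{(1-\lambda)s}(b,c).
\end{equation}
For rational $\lambda$, and then by continuity for all $\lambda$, it follows that
\begin{equation}\label{e:q2}
q_s(a,c)=\lambda q_s(a,b)+(1-\lambda)q_s(b,c).
\end{equation}
Hence $q_s(a,b)=(w_s(b)-w_s(a))/(b-a)$ for some $w_s\in C(\R)$.

Fix $\lambda$ and put $w=w_\lambda-\lambda w_1$. Comparing \eqref{e:q1} and \eqref{e:q2} for $s=1$, we find that $w$ has equal slopes on $[a,b]$ and $[b,c]$. So, on any compact interval, the closed set where $w$ agrees with its chord contains a point strictly between any two of its points. Thus $w$ is affine. This means that $\beta(s)=q_s-sq_1$ is independent of $(a,b)$ for $0<s<1$, and by additivity for all $s>0$.

The function $\beta$ is additive. After subtracting $\beta(n!\,V_n(P))$, which preserves the conclusions of Step 1, we have $q_s=sq_1$. Taking $a=0$ or $b=0$ and using \eqref{e:prism}, we see that every $\xi_{n-1,t}$ is linear. Consequently
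\[
\Lambda(sA_{P,x})=s\Lambda(A_{P,x})
\]
if $P$ is an $n$-simplex and $x$ separates its vertices, since $A_{P,x}$ is then $C^{n-2}$. By continuity this holds for all $x$, and by triangulation for all $P$. So all $\xi_{r,t}$ are linear.

\emph{Step 3: the function $\eta$.} We adapt the differentiation argument of \cite[Lemma 16]{Li}. Put $u_r(t)=tZQ_r(te_1)$ and $u_r(0)=0$. For $r\ge2$, linearity and \eqref{e:knot} give
\[
(b-a)ZQ_r(ae_1+be_2)=u_r(b)-u_r(a),\qquad a<b.
\]
So, for $r\ge 2$, $u_r$ is continuous on $\R$ and $u_r'(t)=ZQ_r(te_1+te_2)$ for $t\ne0$.

Let $1\le r<n$. The section function of $Q_{r+1}$ for $x=e_1+e_2$ is $\tau(1-\tau)^{r-1}/(r-1)!$ on $[0,1]$. Therefore
\[
A_{Q_{r+1},te_1+te_2}=A_{Q_r,te_1}-rA_{Q_{r+1},te_1},\qquad\text{and so}\qquad tu'_{r+1}=u_r-ru_{r+1}.
\]
Put $\eta_r(t)=t^ru_{r+1}(t)$ for $0\le r<n$. For $r\ge1$ we get $\eta_r'=\eta_{r-1}$ off $0$. This also holds at $0$, since $u_{r+1}$ is continuous there. Hence $\eta=\eta_0\in\mathcal D$. Finally, \eqref{e:prism} gives $\xi_{r,t}(s)=(-1)^r\eta_r(t)s$, that is, $Z=R_\eta$.
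\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cont}]
If $x_i\to x\neq o$, then $x_i=\phi_i^tx$ with $\phi_i\in\SL(n)$ tending to the identity. So $Z$ has continuous values, and Theorem~\ref{t:values} applies. Subtract $B_{\zeta_1}$.

For $t'<0<t$, the triangles $[o,te_n,t'e_n+\epsilon e_1]$ tend to $[t'e_n,te_n]$ as $\epsilon\to0$. At $x=e_n$, this gives $\zeta_2(t)+\zeta_2(t')=0$. Since $\zeta_2$ is continuous, $\zeta_2=0$.

The value at $e_n$ on the box $[0,s]\times[0,1]^{n-2}\times[0,t]$ is now $\alpha(s|t|)+s\sgn(t)\eta(t)$. Continuity in $s$ shows that $\alpha$ is linear. Letting $t\to0$ then shows that $\eta$ is continuous at $0$. Since $V_n=R_{\mathrm{id}}$, the volume term can be absorbed into $R_\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:plane}]
Take $x=e_2$, so that $\bar x=e_1$ and $G$ consists of the shears $(y_1,y_2)\mapsto(y_1+by_2,y_2)$. The values of $z$ on $\{o\}$, $[o,te_2]$ and $[o,ae_1]$ determine $\zeta$ and $\gamma$ uniquely. Subtract the corresponding terms. By Lemma~\ref{l:radial}, $z(P)=\Phi(\partial^+P)$, where $\Phi$ is $G$-invariant and vanishes on points. Hence $z(P)=\sum_{E\in\mathcal E(P)}\Phi(\one_E)$.

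For $a\ne0$, the group $G$ permutes the non-horizontal lines through $ae_1$ transitively and preserves $y_2$. On these lines, $\Phi(\one_E)$ is therefore an additive function of the interval $\pi E$. It is the increment of a unique function $f(a,\cdot)$ with $f(a,0)=0$. On the line $y_2=t\ne0$, the group $G$ acts by all translations. There $\Phi(\one_E)$ is an additive function $\xi_t$ of the length of $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:planecont}]
Continuity on the segments $[o,v]$ shows that $\zeta$ is continuous and $\gamma=0$ in Theorem~\ref{t:plane}. So we may assume that $z$ is simple. For $\delta>0$, choose a smooth probability density $\rho$ supported in $[1,1+\delta]$. With $D_\lambda=\operatorname{diag}(1,\lambda)$, put
\[
z^\delta(P)=z(P)-z(P\cap\{|y_2|\le\delta\}),\qquad z_\delta(P)=\int z^\delta(D_\lambda P)\rho(\lambda)\,d\lambda.
\]
The strip is $G$-invariant and has $o$ in its interior, and $D_\lambda$ normalizes $G$. So both maps are continuous, simple, $G$-invariant valuations.

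If $P_i\to P$ and $\delta_i\to0$, then every accumulation point of $P_i\cap\{|y_2|\le\delta_i\}$ is a segment or a point. Hence $z^{\delta_i}(P_i)\to z(P)$. It follows that $z_\delta\to z$ uniformly on compact sets. It remains to show that $z_\delta=I_g(\cdot)(e_2)$ for some $g\in\mathcal G$.

Let $f$ and $\xi_t$ be the data of $z^\delta$ in Theorem~\ref{t:plane}. The function $f(a,t)=\sgn(t)z^\delta([o,ae_1,te_2])$ is continuous and vanishes for $|t|\le\delta$. Similarly, $\xi_t(s)=s|t|\kappa(t)$, where $\kappa$ is continuous and vanishes for $|t|\le\delta$. For $a,t\ne0$ and $0\le\vartheta\le1$,
\[
f\Big(a,t+\frac\vartheta{|a|}\Big)-f(a,t)=z^\delta\Big(\Big[o,\ te_2,\ -\sgn(a)\frac\vartheta te_1+\Big(t+\frac\vartheta{|a|}\Big)e_2\Big]\Big).
\]
As $|a|\to\infty$, the left side tends to $\vartheta\kappa(t)$, uniformly in $\vartheta$ and locally uniformly in $t$. For $|t|\ge\delta/2$ this follows from compactness, and for $|t|\le\delta/2$ it is trivial. Summing these increments, we obtain $f(a,t)/|a|\to\int_0^t\kappa$ locally uniformly in $t$.

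The function belonging to $z_\delta$ is $f_\delta(a,t)=\int f(a,\lambda t)\rho(\lambda)\,d\lambda$. It vanishes near $t=0$, and its $t$-derivative is
\[
\varphi(a,t)=-\frac1t\int f(a,\lambda t)\,(\lambda\rho(\lambda))'\,d\lambda.
\]
Thus $\varphi$ is continuous on $\R^2$, $\varphi(0,t)=0$, and $\varphi(a,t)/|a|$ converges locally uniformly in $t$ as $|a|\to\infty$. So $g(t,h,b)=|b|\varphi(h/b,t)$, defined for $h>0$ and $b\ne0$, extends to an element of $\mathcal G$. By \eqref{e:fg}, $z_\delta$ and $I_g(\cdot)(e_2)$ agree on polygons without horizontal edges. By continuity they agree everywhere.
\end{proof}

\section{Valuations on $\MP^n$ and $\MK^n$}\label{s:all}

Let $\mathcal V(P)$ be the set of faces of $P$ that have an outer normal $u$ with $h_P(u)<0$.

\begin{thm}\label{t:all}
Let $n\ge2$. A map $Z:\MP^n\to F(\ro n)$ is an $\SL(n)$ covariant valuation if and only if there are $Z_1,Z_2$ as in Theorem~\ref{t:main} (Theorem~\ref{t:plane} if $n=2$), with $Z_2\{o\}=0$, such that
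\[
ZP=Z_1[P,o]+\sum_{F\in\mathcal V(P)}\ \sum_{F'\text{ face of }F}(-1)^{\dim F-\dim F'}Z_2[F',o].
\]
The pair $Z_1,Z_2$ is unique, and $Z$ has continuous values if and only if $Z_1$ and $Z_2$ do.
\end{thm}

\begin{proof}
If $Z_2P(e_n)=\Phi(\partial^+P)$, then the double sum equals $\Phi(\partial^-P)$ at $e_n$, because
\[
\one_{\relint F}=\sum_{F'}(-1)^{\dim F-\dim F'}\one_{F'}.
\]
This proves the ``if'' part. Conversely, let $Z_1$ be the restriction of $Z$ to $\MP_o^n$. The valuation $ZP(e_n)-Z_1[P,o](e_n)$ vanishes on $\MP_o^n$. By Lemma~\ref{l:radial} it equals $\Phi(\partial^-P)$ for a unique $G$-invariant $\Phi$, which defines $Z_2$. Finally, $Z_2[S,o]=ZS-Z[S,o]$ for free $S$, and each $Z_2P$ is an integer combination of such functions.
\end{proof}

\begin{thm}
Let $n\ge3$. A map $Z$ from $\MP^n$ or $\MK^n$ to $F(\ro n)$ is a continuous $\SL(n)$ covariant valuation if and only if there are $\zeta,\tilde\zeta,\eta,\tilde\eta\in C(\R)$ such that, for all $K$,
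\[
ZK=B_\zeta K+R_\eta K+B_{\tilde\zeta}[K,o]+R_{\tilde\eta}[K,o].
\]
\end{thm}

\begin{proof}
The ``if'' part follows from \S\ref{s:if}. For the converse it suffices, by density, to treat $\MP^n$. By Theorem~\ref{t:cont} we may assume that $Z_1=0$ in Theorem~\ref{t:all}. Then $ZS=Z_2[S,o]$ for free $S$. Since $Z$ has continuous values, $Z_2$ has the form in Theorem~\ref{t:values}.

For $t'<0<t$, the segments $[te_n,t'e_n+\epsilon e_1]$ tend to a segment containing $o$. By \eqref{e:table}, $\zeta_1(t)+\zeta_1(t')=0$. So $\zeta_1=0$, $\zeta_2(0)=0$ and $Z\{v\}(x)=-\zeta_2(x\cdot v)$. Subtracting $B_{\zeta_2}[P,o]-B_{\zeta_2}P$ preserves our assumptions and makes $Z$ vanish on points. Hence we may assume that $\zeta_1=\zeta_2=0$.

For an $(n-1)$-simplex $S$ of volume $s$ in the hyperplane $y_n=t\ne0$, \eqref{e:R2} now gives
\[
ZS(e_n)=\alpha(s|t|/n)+s\sgn(t)\sum_{r=0}^{n-1}(-1)^r\frac{(n-1)!}{(n-1-r)!}\,\frac{\eta_r(t)}{t^r}.
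\]
Continuity in $s$ shows that $\alpha$ is linear, and we absorb it into $\eta$. Take $S=te_n+T^{n-1}$ and let $t\to0$. The left side and the terms with $r\ge1$ tend to $0$, so $\eta$ is continuous. By the uniqueness in Theorem~\ref{t:all}, $ZP=R_\eta[P,o]-R_\eta P$.
\end{proof}

\section{Further results}\label{s:further}

Theorem~\ref{t:core} also classifies valuations whose values are functions of $m$ vectors. Let $\mathcal X_m$ be the set of $n\times m$ matrices of rank $m$. A map $Z:\MP_o^n\to F(\mathcal X_m)$ is $\SL(n)$ covariant if $Z(\phi P)(X)=ZP(\phi^tX)$. Put
\[
A_{P,X}(w)=\det(X^tX)^{-1/2}\,V_{n-m}(\{y\in P:X^ty=w\}),\qquad w\in\R^m.
\]
Define $(X^t)_*$ and $(X^t)_*^p$ as in \S\ref{s:dis}, with $X^t$ in place of $\pi$. For $m=n-1$, let $\bar X$ be the cross product of the columns of $X$.

\begin{thm}
Let $1\le m<n$. A map $Z:\MP_o^n\to F(\mathcal X_m)$ is an $\SL(n)$ covariant valuation if and only if there are $c\in\R$ and homomorphisms $\Psi,\Psi_a:\Pi^m\to\R$ and $\Lambda:F(\R^m)\to\R$ such that
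\[
ZP(X)=c+\Psi\big((X^t)_*\partial^+P\big)+\Lambda(A_{P,X})+\sum_{a\ne0}\Psi_a\big((X^t)_*^{a\bar X}\partial^+P\big)
\]
for all $P$ and $X$. The last sum occurs only for $m=n-1$.
\end{thm}

\begin{proof}
Each term is a covariant valuation; for the last one, note that $\overline{\phi^tX}=\phi^{-1}\bar X$. Conversely, $\SL(n)$ acts transitively on $\mathcal X_m$, and the matrix with $X^t=\pi$ has stabilizer $G$. At this matrix the formula follows from Lemma~\ref{l:radial} and Theorem~\ref{t:core}. Covariance extends it to all $X$.
\end{proof}

\end{document}
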